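\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\periph}{periph}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Top}{top}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{Extended Proportionality for Weak Rankings under Feasibility Constraints:\\ The Ticket Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elections in which voters rank the candidates, possibly with ties, and the outcome must obey feasibility constraints. The guarantees known for solid coalitions in this model are collective: different winners may be credited to different members. We prove that the individual guarantees of approval voting can be obtained as well. We define an axiom that, in committee elections, equals PSC on strict rankings, equals EJR+ on approval ballots, and implies inclusion PSC on weak rankings. We give a rule that, under every matroid constraint, satisfies both this axiom and the proportionality axiom of Kwacz, Papasotiropoulos, and Skowron. This answers their main open question. We then go beyond matroids. Outcomes satisfying EJR, or even PJR, need not exist, which answers a question of Masa\v{r}\'ik, Pierczy\'nski, and Skowron. On the other hand, for weak rankings and arbitrary constraints, an outcome-independent form of the individual guarantee is attainable up to a factor of $2$, and no smaller factor is possible.
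\end{abstract}

\section{Introduction}

A proportional election gives each sufficiently large group of like-minded voters its share of the winners. There are two ways to decide whether a group has received $\ell$ winners. The \emph{collective} test counts the winners that are liked by at least one member. The \emph{individual} test asks for a single member who likes $\ell$ winners. The difference is large: a group can pass the collective test for any $\ell$ although no member likes more than one winner.

\medskip
\noindent\textbf{Ballots.}
For strict rankings, the standard axiom is proportionality for solid coalitions (PSC)~\cite{dummett}. Its groups agree on a top set of candidates, so the two tests coincide. For approval ballots, the collective test gives proportional justified representation (PJR)~\cite{pjr}, and the individual test gives extended justified representation (EJR) and its strengthening EJR+~\cite{ejr,bp}. Weak rankings contain both ballot types, but the known extensions of PSC to them are collective~\cite{al20,al21,bp}.

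\medskip
\noindent\textbf{Constraints.}
Kwacz, Papasotiropoulos, and Skowron~\cite{kps} formulated a collective axiom, Proportionality, for weak rankings under general feasibility constraints. They proved that the Solid Coalition Refinement (SCR) rule~\cite{scr} satisfies it for matroids. They also found that SCR can leave every member of a cohesive group with only an $O(1/\sqrt{k})$ fraction of the group's share, where $k$ is the committee size. Their attempt to repair the rule, aimed at EJR+, fails Proportionality on weak rankings. They single out the existence of one rule that is strong for strict, weak, and approval ballots as their most important open question~\cite[Appendix~A.1]{kps}, and they also ask about non-matroid constraints. For such constraints, even the existence of EJR outcomes under approval ballots was open~\cite{mps}.

\medskip
The first question is difficult because the two traditions spend the voters' influence in different orders. Greedy rules for EJR+ serve the largest demands first. Rules for PSC must protect small demands for highly ranked candidates. If a broad coalition is served first, its members may pay for a candidate whom they rank low and have nothing left for their favourites. If narrow coalitions are served first, ties allow their money to be scattered over winners that no single member of the broad coalition likes together.

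Our solution is to let coalitions buy promises instead of candidates. A \emph{ticket} promises a winner from a given set, without saying which one. A narrow promise made later can then fulfil a broad promise made earlier at no extra cost. Candidates are chosen only at the very end.

\subsection{Contribution}

We introduce \emph{Extended Proportionality}, which applies the individual test to solid coalitions. In committee elections it equals PSC on strict rankings and EJR+ on approval ballots, and it implies inclusion PSC on all weak rankings (Theorem~\ref{thm:relations}).

Our main result is that the \emph{Ticket Rule} satisfies Extended Proportionality and Proportionality simultaneously, for all weak rankings and all matroids (Theorem~\ref{thm:main}). It therefore keeps the proportionality guarantee of SCR and gains EJR+, together with a version of EJR+ for every weak ranking. The proof shows that the demands created by the tickets form a supermodular function, which can be separated from the rank function of the matroid. For committee elections, the method also gives rank-PJR+ at the same time (Theorem~\ref{thm:rank}), and it yields an efficient algorithm when ties are small (Theorem~\ref{thm:fpt}).

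We then turn to non-matroid constraints. We construct an approval election with $17$ voters in which no outcome satisfies PJR, and hence none satisfies EJR (Theorem~\ref{thm:pjr}). This settles the existence problem of~\cite{mps}. For ranked ballots, Proportionality turns out to be unattainable under every non-matroid constraint, whichever rule is used (Theorem~\ref{thm:iff}). Finally, we show that under arbitrary constraints the individual test can be passed for every coalition whose claim remains valid when its size is halved, and that this factor is optimal (Theorem~\ref{thm:two}).

\subsection{Related Work}

Aziz and Lee extended PSC to weak rankings as generalized PSC~\cite{al20} and inclusion PSC~\cite{al21}. Brill and Peters~\cite{bp} introduced EJR+ and the collective axiom rank-PJR+, which implies inclusion PSC. They also considered an individual axiom, rank-EJR+, but it cannot always be satisfied. Recent work combines rank-PJR+ with other strengthenings of PSC~\cite{agl,mk}. For approval committee elections alone, the core is now known to be nonempty~\cite{bgp}, which is stronger than what we obtain in that special case.

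Our framework for constraints is that of Masa\v{r}\'ik, Pierczy\'nski, and Skowron~\cite{mps}. They proved that EJR is satisfiable for matroids and that its outcome-independent weakening, Base EJR, is satisfiable for all constraints. Other notions for constrained elections appear in~\cite{mms,skowron}.

Several of our ingredients come from earlier work. Serving demands from the largest to the smallest is the idea of the Greedy Cohesive Rule~\cite{pps} and the Greedy Justified Candidate Rule~\cite{bp}. The refinement procedure and its payment argument, which we reuse for Theorem~\ref{thm:two}, are due to Aziz et al.~\cite{scr} and were adapted to constraints in~\cite{kps}. The uncrossing of antichains in Lemma~\ref{lem:super} is a standard technique that goes back to Dilworth~\cite{dilworth}.

\section{Election Setting}

An election consists of a set $C$ of $m$ candidates, a set $N$ of $n$ voters, a weak order $\succeq_i$ over $C$ for each voter $i$, and a nonempty family $\F\subseteq 2^C$ of feasible outcomes. Throughout, $\F$ is closed under taking subsets. In a \emph{committee election}, $\F$ consists of the sets of size at most $k$, where $1\le k<m$, and a \emph{committee} is a set of size exactly $k$. An \emph{approval ballot} is a weak order with at most two classes, and $A_i$ denotes the top class.

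The family $\F$ is a \emph{matroid} if, whenever $I,J\in\F$ and $|I|<|J|$, some $c\in J\setminus I$ satisfies $I\cup\{c\}\in\F$. In that case, $r(Y)$ is the largest size of a feasible subset of $Y$, and $\spn(Y)=\{c: r(Y\cup\{c\})=r(Y)\}$. A \emph{basis} is a maximal feasible set, and a \emph{circuit} is a minimal infeasible set. The rank function $r$ is submodular.

\section{Proportionality Guarantees}

Voter $i$ \emph{supports} a nonempty set $X\subseteq C$ if $x\succeq_i c$ for all $x\in X$ and $c\notin X$. A \emph{solid coalition} is a pair $(S,X)$ in which $S\subseteq N$ is nonempty and all its members support $X$. We write
\[
P_i(X)=\{c\in C : c\succeq_i x \text{ for some } x\in X\},
\qquad
\periph(S,X)=\bigcup_{i\in S}P_i(X).
\]
Thus $P_i(X)$ consists of $X$ and the substitutes that voter $i$ herself accepts. We will often use the following observation.

\begin{lemma}\label{lem:nested}
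If voter $i$ supports both $X$ and $X'$, then $X'\subseteq P_i(X)$ or $X\subsetneq X'$.
\end{lemma}

\begin{proof}
Suppose that $x'\in X'\setminus P_i(X)$. Then $x'\notin X$, and $i$ strictly prefers every member of $X$ to $x'$. Since she supports $X'$, all members of $X$ belong to $X'$.
\end{proof}

We first recall the collective axiom, with its inequality solved for $|T|$.

\begin{definition}[\cite{kps}]\label{def:prop}
Let $\ell$ be a positive integer. A solid coalition $(S,X)$ \emph{deserves $\ell$ candidates in $W$} if, for every $T\subseteq W$ with $|T|\le \ell\,(n-|S|)/|S|$, there is a set $X'\subseteq X$ with $|X'|\ge\ell$ and $T\cup X'\in\F$. An outcome $W\in\F$ satisfies \emph{Proportionality} if $|W\cap\periph(S,X)|\ge\ell$ whenever $(S,X)$ deserves $\ell$ candidates in $W$.
\end{definition}

For approval ballots, the axioms of~\cite{mps} apply this notion of deserving to $X=\bigcap_{i\in S}A_i$. PJR then requires $|W\cap\bigcup_{i\in S}A_i|\ge\ell$, and EJR requires $|W\cap A_i|\ge\ell$ for some $i\in S$.

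A \emph{claim} is a triple $\sigma=(S,X,\ell)$, where $(S,X)$ is a solid coalition and $\ell\in\{1,\dots,m\}$. We call $X$ its \emph{label} and $\ell$ its \emph{level}. Its \emph{price} and its \emph{horizon} are
\[
p(\sigma)=\frac{|S|}{\ell},
\qquad
h(\sigma)=\left\lfloor \frac{n}{p(\sigma)}\right\rfloor .
\]
The price is what $S$ can offer per seat if each voter has one unit of money. The horizon is the number of seats that the whole electorate can afford at that price.

\begin{definition}\label{def:ext}
A claim $\sigma=(S,X,\ell)$ is \emph{unobstructed} if $T\cup\{c\}\in\F$ for all $c\in X$ and all $T\in\F$ with $|T|<h(\sigma)$. An outcome $W\in\F$ satisfies \emph{Extended Proportionality} if, for every unobstructed claim $(S,X,\ell)$,
\[
X\subseteq W \qquad\text{or}\qquad |W\cap P_i(X)|\ge\ell \ \text{ for some } i\in S .
\]
\end{definition}

In a committee election, a claim is unobstructed exactly when $h(\sigma)\le k$, that is, when $|S|>\ell n/(k+1)$. This is the Droop quota, and we use it for all committee axioms. \emph{Inclusion PSC} asks that each such claim has $X\subseteq W$ or $|W\cap\periph(S,X)|\ge\ell$; on strict rankings this is PSC. \emph{EJR+} asks that every group of more than $\ell n/(k+1)$ voters who approve a common loser contains a voter who approves $\ell$ winners.

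\begin{theorem}\label{thm:relations}
For committees, Extended Proportionality implies inclusion PSC. It is equivalent to PSC on strict rankings and to EJR+ on approval ballots. It also implies that every solid coalition $(S,X)$ with $|S|\ge \ell n/k$ and $|X|\ge\ell$ satisfies
\[
\frac{1}{|S|}\sum_{i\in S}|W\cap P_i(X)|\ \ge\ \frac{\ell-1}{2}.
\]
\end{theorem}

For SCR, this average can be as low as $\ell/(\lfloor\sqrt k\rfloor-1)$~\cite{kps}.

\subsection{The Ticket Rule}

Let $\F$ be a matroid. A \emph{ticket} is a copy of a claim. The rule may issue several copies of one claim, and these count as different tickets. A set of tickets is an \emph{antichain} if none of its labels is a proper subset of another; equal labels are allowed. For a set of tickets $\T$ and a set $Y\subseteq C$, let
\[
f_\T(Y)=\max\{|\A| : \A\subseteq\T \text{ is an antichain all of whose labels are subsets of } Y\}.
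\]
This is the number of winners that $\T$ promises inside $Y$. Tickets in an antichain must be honoured by different winners, while tickets with strictly nested labels may share one. For example, two tickets labelled $\{a,b,c\}$ and one labelled $\{a\}$ promise only two winners, one of which is $a$.

We call $\T$ \emph{consistent} if $f_\T(Y)\le r(Y)$ for all $Y\subseteq C$. A claim $\sigma$ is \emph{admissible} if the set $\T+\sigma$, obtained by issuing a new ticket for $\sigma$, is consistent. The \emph{Ticket Rule} starts with $\T=\emptyset$ and proceeds as follows, breaking ties arbitrarily.

\begin{description}
\item[Phase 1.] Go through the levels $\ell=m,m-1,\dots,1$. An unobstructed claim $(S,X,\ell)$ of the current level is \emph{pending} if $f_\T(P_i(X))<\ell$ for all $i\in S$. As long as some pending claim is admissible, issue a ticket for it.
\item[Phase 2.] Go through all claims in order of non-increasing price. The current claim $(S,X,\ell)$ is \emph{pending} if $f_\T(\periph(S,X))<\ell$. As long as it is pending and admissible, issue a ticket for it.
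\item[Selection.] Return a basis $W$ such that $|W\cap Y|\ge f_\T(Y)$ for all $Y\subseteq C$.
\end{description}

A consistent set contains at most $|X|$ tickets labelled $X$, so both phases terminate. Issuing a ticket never decreases $f_\T$.

\begin{theorem}\label{thm:main}
For every matroid $\F$ and every profile of weak rankings, the Ticket Rule is well defined, and its outcome satisfies both Extended Proportionality and Proportionality.
\end{theorem}

\begin{proof}[Proof Sketch]
We use three lemmas. The first says that all promises can be kept at once.

\begin{lemma}\label{lem:super}
The function $f_\T$ is supermodular. If $\T$ is consistent, then some basis $W$ satisfies $|W\cap Y|\ge f_\T(Y)$ for all $Y\subseteq C$.
\end{lemma}

A voter may belong to far more tickets than she can afford. The second lemma shows that the voters can nevertheless pay for any one antichain.

\begin{lemma}\label{lem:budget}
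Suppose that $\sigma=(S,X,\ell)$ is pending when the set of issued tickets is $\T$. Let $\A\subseteq\T+\sigma$ be an antichain that contains the new ticket $\sigma$, and let $q$ be the lowest price in $\A$. Then $|\A|\le n/q$. Moreover, at most $(n-|S|)/q$ tickets of $\A$ have a label that is not contained in $\periph(S,X)$.
\end{lemma}

The third lemma explains why it is harmless to refuse a ticket.

\begin{lemma}\label{lem:refuse}
Suppose that $\sigma=(S,X,\ell)$ is pending but not admissible when the set of issued tickets is $\T$. Let $W\in\F$ satisfy $|W\cap Y|\ge f_\T(Y)$ for all $Y$, and suppose that $X\not\subseteq W$. Then the rule is in Phase~2, and there is a set $T\subseteq W\setminus\periph(S,X)$ with
\[
|T|\le \ell\,\frac{n-|S|}{|S|}
\qquad\text{and}\qquad
X\subseteq\spn\bigl(T\cup(W\cap\periph(S,X))\bigr).
\]
\end{lemma}

So a claim refused in Phase~1 has its whole label elected. For a claim refused in Phase~2, the set $T$ shows that the coalition deserves no more than it receives. Every other claim that the rule examines is met by the promises. The details are in the appendix.
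\end{proof}

Solid coalitions are not the only groups that tickets can serve. Let $\Top_i(t)$ be the set of candidates $c$ such that voter $i$ strictly prefers fewer than $t$ candidates to $c$. A committee $W$ satisfies \emph{rank-PJR+}~\cite{bp} if, for all positive integers $t$ and $\ell$, every group $S$ with $|S|>\ell n/(k+1)$ and $\bigcap_{i\in S}\Top_i(t)\not\subseteq W$ has $|W\cap\bigcup_{i\in S}\Top_i(t)|\ge\ell$.

\begin{theorem}\label{thm:rank}
Every committee election with weak rankings has a committee that satisfies both Extended Proportionality and rank-PJR+.
\end{theorem}

\section{Algorithmic Aspects}

As stated, the Ticket Rule examines exponentially many claims. In committee elections, Phase~1 alone gives Extended Proportionality. For approval ballots it suffices to use singleton labels, and Phase~1 then becomes the Greedy Justified Candidate Rule~\cite{bp} with the Droop quota. For rankings, we obtain tractability for the same parameter as SCR~\cite{kps}.

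\begin{theorem}\label{thm:fpt}
In a committee election, let $w$ be the largest size of an indifference class that is not last on its ballot. A committee satisfying Extended Proportionality can be computed in time $2^w\cdot\mathrm{poly}(n,m)$.
\end{theorem}

\section{Beyond Matroid Constraints}

PAV, Phragm\'en's rule, and SCR are known to lose their guarantees outside matroids~\cite{mps,kps}. This leaves open whether some other rule could keep them. We show that none can, even for approval ballots and the collective test.

\begin{theorem}\label{thm:pjr}
There is an approval election with $17$ voters, in which all maximal feasible sets have size $10$, such that no feasible outcome satisfies PJR. In particular, no feasible outcome satisfies EJR.
\end{theorem}

The construction has two kinds of outcomes. An outcome that serves a large majority leaves two voters with nothing. An outcome that serves this pair is too small to serve a slightly different majority, which can then object in turn.

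For ranked ballots the obstruction is simpler, and it is present for every non-matroid. The argument is the one behind Gale's characterization of matroids~\cite{gale}.

\begin{theorem}\label{thm:iff}
A family $\F$ admits an outcome satisfying Proportionality for every profile if and only if it is a matroid. The ``only if'' direction holds already for one voter with a strict ranking.
\end{theorem}

To obtain a guarantee for all constraints, we follow the definition of Base EJR~\cite{mps} and let $T$ range over all feasible sets. We also allow the size of a coalition to be discounted.

\begin{definition}
Let $\gamma\ge1$. A claim $(S,X,\ell)$ is \emph{$\gamma$-entitled} if, for every $T\in\F$ with $|T|+\ell\le\gamma\,\ell n/|S|$, there is a set $X'\subseteq X$ with $|X'|\ge\ell$ and $T\cup X'\in\F$. An outcome $W\in\F$ satisfies \emph{$\gamma$-Base Extended Proportionality} if every $\gamma$-entitled claim $(S,X,\ell)$ has a voter $i\in S$ with $|W\cap P_i(X)|\ge\ell$.
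\end{definition}

For approval ballots and $X=\bigcap_{i\in S}A_i$, the case $\gamma=1$ is Base EJR, which is always satisfiable~\cite{mps}. The next theorem shows that the cost of moving to ranked ballots is exactly a factor of $2$.

\begin{theorem}\label{thm:two}
The following statements hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item For every family $\F$ and every profile of weak rankings, some outcome satisfies $2$-Base Extended Proportionality.
\item If $\F$ is a matroid, some outcome satisfies $1$-Base Extended Proportionality.
\item For every $\gamma\in[1,2)$, there is an election with one voter and a strict ranking in which no outcome satisfies $\gamma$-Base Extended Proportionality.
\end{enumerate}
\end{theorem}

Part (b) complements Theorem~\ref{thm:main}. It gives individual guarantees in settings such as public decisions, where few claims are unobstructed.

\section{Conclusion}

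One rule can provide PSC for strict rankings, EJR+ for approval ballots, and a common strengthening for weak rankings, while satisfying Proportionality under all matroid constraints. Beyond matroids the exact axioms cannot always be met, and for outcome-independent claims on ranked ballots the best possible factor is $2$.

Two questions remain. First, we do not know whether Extended Proportionality can be achieved in polynomial time when ties are large. Second, under matroid constraints our individual guarantees cover unobstructed claims and, by a different construction, $1$-entitled claims. We do not know whether they can be given to every coalition that is deserving in the sense of Definition~\ref{def:prop}. In committee elections this distinction disappears.

\begin{thebibliography}{99}
\small
\bibitem{ejr} H. Aziz, M. Brill, V. Conitzer, E. Elkind, R. Freeman, and T. Walsh. Justified representation in approval-based committee voting. \emph{Social Choice and Welfare}, 48(2):461--485, 2017.
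\bibitem{agl} H. Aziz, Y. Guo, and P. Lederer. Veto proportionality in multiwinner voting with ranked preferences. arXiv:2611.19353, 2026.
\bibitem{scr} H. Aziz, P. Lederer, D. Peters, J. Peters, and A. Ritossa. Committee monotonicity and proportional representation for ranked preferences. In \emph{Proceedings of EC}, 2025.
\bibitem{al20} H. Aziz and B. E. Lee. The expanding approvals rule: Improving proportional representation and monotonicity. \emph{Social Choice and Welfare}, 54(1):1--45, 2020.
\bibitem{al21} H. Aziz and B. E. Lee. Proportionally representative participatory budgeting with ordinal preferences. In \emph{Proceedings of AAAI}, pages 5110--5118, 2021.
\bibitem{bgp} P. Becker, M. Greger, and D. Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.
\bibitem{bp} M. Brill and J. Peters. Robust and verifiable proportionality axioms for multiwinner voting. In \emph{Proceedings of EC}, 2023.
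\bibitem{dilworth} R. P. Dilworth. Some combinatorial problems on partially ordered sets. In \emph{Proceedings of Symposia in Applied Mathematics}, volume 10, pages 85--90, 1960.
\bibitem{dummett} M. Dummett. \emph{Voting Procedures}. Oxford University Press, 1984.
\bibitem{frank} A. Frank. An algorithm for submodular functions on graphs. \emph{Annals of Discrete Mathematics}, 16:97--120, 1982.
\bibitem{fulkerson} D. R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. \emph{Proceedings of the AMS}, 7:701--702, 1956.
\bibitem{gale} D. Gale. Optimal assignments in an ordered set: An application of matroid theory. \emph{Journal of Combinatorial Theory}, 4:176--180, 1968.
\bibitem{gls} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1:169--197, 1981.
\bibitem{kps} G. Kwacz, G. Papasotiropoulos, and P. Skowron. Proportionality in elections under feasibility constraints and ranked ballots: The Solid Coalition Refinement rule. arXiv:2611.10229, 2026.
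\bibitem{mps} T. Masa\v{r}\'ik, G. Pierczy\'nski, and P. Skowron. A generalised theory of proportionality in collective decision making. In \emph{Proceedings of EC}, pages 734--754, 2024. arXiv:2307.06077.
\bibitem{mms} I.-A. Mavrov, K. Munagala, and Y. Shen. Fair multiwinner elections with allocation constraints. In \emph{Proceedings of EC}, pages 964--990, 2023.
\bibitem{mk} E. Micha and F. E. Kizilkaya. Proportional representation for almost-solid coalitions and the proportional veto core for rankings. arXiv:2611.25677, 2026.
\bibitem{pps} D. Peters, G. Pierczy\'nski, and P. Skowron. Proportional participatory budgeting with additive utilities. In \emph{Proceedings of NeurIPS}, 2021.
\bibitem{pjr} L. S\'anchez-Fern\'andez, E. Elkind, M. Lackner, N. Fern\'andez, J. A. Fisteus, P. Basanta Val, and P. Skowron. Proportional justified representation. \emph{Artificial Intelligence}, 353:104503, 2026.
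\bibitem{skowron} P. Skowron. A general theory of proportionality with additive utilities. arXiv:2602.08504, 2026.
\end{thebibliography}

\appendix
\section{Technical Appendix}
\subsection{Omitted Proofs}

\subsubsection{Proof of Theorem~\ref{thm:relations}.}

Inclusion PSC follows from $P_i(X)\subseteq\periph(S,X)$. On strict rankings, a voter who supports $X$ has $P_i(X)=X$, so the axiom is PSC.

Consider approval ballots. If all members of $S$ approve a loser $c$, then they support $\{c\}$ and $P_i(\{c\})=A_i$. Hence Extended Proportionality implies EJR+. Conversely, suppose that $W$ satisfies EJR+, and let $(S,X,\ell)$ be unobstructed with $X\not\subseteq W$. Note that $\ell\le k$. If $P_i(X)=C$ for some $i\in S$, then $|W\cap P_i(X)|=k\ge\ell$. Otherwise $X\subseteq A_i=P_i(X)$ for all $i\in S$, and we apply EJR+ to a candidate in $X\setminus W$.

The bound on the average follows by the usual argument~\cite{pjr}. It is clear if $X\subseteq W$. Otherwise, for each $j\le\ell$, the members with $|W\cap P_i(X)|<j$ number at most $jn/(k+1)\le j|S|/\ell$, since a larger group would witness a violation. Therefore
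\[
\sum_{i\in S}|W\cap P_i(X)|\ \ge\ \sum_{j=1}^{\ell}|S|\Bigl(1-\frac{j}{\ell}\Bigr)=|S|\,\frac{\ell-1}{2}.
\]

\subsubsection{Proof of Lemma~\ref{lem:super}.}

Write $f=f_\T$. Let $\A$ and $\B$ be antichains attaining $f(Y)$ and $f(Z)$. Let $\mathcal U$ consist of the tickets in $\A\cup\B$ whose labels are inclusion-wise maximal among the labels in $\A\cup\B$, and put
\[
\mathcal L=\bigl((\A\cup\B)\setminus\mathcal U\bigr)\cup(\A\cap\B).
\]
The label of a ticket in $\A\cap\B$ is not strictly nested with any label in $\A\cup\B$. Hence $\A\cap\B\subseteq\mathcal U$, and $|\mathcal U|+|\mathcal L|=|\A|+|\B|$.

The set $\mathcal U$ is an antichain with labels inside $Y\cup Z$. A union of two antichains contains no three strictly nested labels, so $\mathcal L$ is an antichain too. A non-maximal label from $\A$ is contained in a label from $\B$, and vice versa. Thus all labels in $\mathcal L$ lie inside $Y\cap Z$. We conclude that
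\[
f(Y\cup Z)+f(Y\cap Z)\ \ge\ |\mathcal U|+|\mathcal L|=f(Y)+f(Z).
\]

We now use Frank's discrete sandwich theorem~\cite{frank}. It states that if $f$ is supermodular, $g$ is submodular, both are integer-valued functions on $2^C$ that vanish on $\emptyset$, and $f\le g$, then some $x\in\mathbb Z^C$ satisfies $f(Y)\le\sum_{c\in Y}x_c\le g(Y)$ for all $Y$.

Labels are nonempty, so $f(\emptyset)=0$. If $\T$ is consistent, we may take $g=r$. Singleton sets $Y$ show that $x\in\{0,1\}^C$. The set $W_0=\{c:x_c=1\}$ satisfies $|W_0|\le r(W_0)$, so it is feasible. It also satisfies $|W_0\cap Y|\ge f(Y)$ for all $Y$. Any basis containing $W_0$ is as required.

\subsubsection{Proof of Lemma~\ref{lem:budget}.}

Regard $\sigma$ as the most recently issued ticket. Give each voter one unit of money. We go through the tickets of $\A$ in order of issue and show that each can be paid exactly $q$ by its own coalition.

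Let $\tau=(S_\tau,X_\tau,\ell_\tau)$ be the next ticket, and let $\T_\tau$ be the set of all tickets issued before it. Suppose that a voter $i\in S_\tau$ has contributed to an earlier ticket of $\A$ with label $X'$. She supports both labels. Since $\A$ is an antichain, Lemma~\ref{lem:nested} gives
\begin{equation}\label{eq:inside}
X'\subseteq P_i(X_\tau).
\end{equation}

If $\tau$ belongs to Phase~1, each member pays $q/|S_\tau|$, which is at most $1/\ell_\tau$ because $q\le p(\tau)$. We check that each $i\in S_\tau$ can afford this. By~\eqref{eq:inside}, she has contributed to at most $f_{\T_\tau}(P_i(X_\tau))$ earlier tickets. This number is at most $\ell_\tau-1$, since $\tau$ was pending. Each of those tickets belongs to Phase~1 and has level at least $\ell_\tau$, so it cost her at most $1/\ell_\tau$. She therefore has at least $1/\ell_\tau$ left.

Suppose that $\tau$ belongs to Phase~2. By~\eqref{eq:inside}, the members of $S_\tau$ have together contributed to at most $f_{\T_\tau}(\periph(S_\tau,X_\tau))\le\ell_\tau-1$ earlier tickets. They have at least $|S_\tau|-q(\ell_\tau-1)\ge q$ left in total, and they pay $q$ out of it in any way.

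All of $\A$ is paid for, so $q|\A|\le n$. Applying~\eqref{eq:inside} to $\tau=\sigma$ shows that members of $S$ contribute only to tickets whose labels lie inside $\periph(S,X)$. The remaining tickets are paid for by $N\setminus S$, so there are at most $(n-|S|)/q$ of them.

\subsubsection{Proof of Lemma~\ref{lem:refuse}.}

The set $\T$ is consistent and $\T+\sigma$ is not. Hence there is an antichain $\A+\sigma$, with $\A\subseteq\T$, such that the union $U$ of its labels satisfies $r(U)\le|\A|$. Put $B=W\cap U$. Then
\[
|B|\ \ge\ f_\T(U)\ \ge\ |\A|\ \ge\ r(U)\ \ge\ |B|.
\]
So $|B|=|\A|=r(U)$, and $B$ spans $U$. For every $\A'\subseteq\A$, the union of the labels in $\A'$ contains at least $|\A'|$ members of $W$, and they all lie in $B$. By Hall's theorem, there is a bijection $\varphi:\A\to B$ that maps each ticket to a member of its label.

For each $c\in X\setminus W$, the set $B\cup\{c\}$ contains a circuit $Z_c$, and $c\in Z_c$. Let $D$ be the set of members of $B$ that lie in at least one of these circuits. Then $X\setminus W\subseteq\spn(D)$. Moreover, each candidate in $D\cup(X\setminus W)$ lies in a circuit of size at most $|D|+1$.

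Consider the antichain $\A_1=\varphi^{-1}(D)+\sigma$, which has $|D|+1$ tickets. Each of its labels meets $D\cup(X\setminus W)$; for $\sigma$, this uses $X\not\subseteq W$. Let $\tau$ be a ticket of lowest price $q$ in $\A_1$. Lemma~\ref{lem:budget} gives $|D|+1\le n/q$, and hence $|D|<h(\tau)$. Choose a candidate $c$ in the label of $\tau$ and a circuit $Z\ni c$ of size at most $|D|+1$. The set $Z\setminus\{c\}$ is feasible and has fewer than $h(\tau)$ members, but adding $c$ makes it infeasible. Thus $\tau$ is not unobstructed.

It follows that $\tau$ belongs to Phase~2, and so does the current claim $\sigma$. Phase~2 runs in order of non-increasing price, so $p(\tau)\ge p(\sigma)$. Therefore $q=p(\sigma)=|S|/\ell$.

Let $T=D\setminus\periph(S,X)$. For each $d\in T$, the label of $\varphi^{-1}(d)$ contains $d$, so it is not contained in $\periph(S,X)$. The second part of Lemma~\ref{lem:budget} gives $|T|\le(n-|S|)/q=\ell(n-|S|)/|S|$. Finally, $X$ is spanned by $D\cup(W\cap X)$, which is a subset of $T\cup(W\cap\periph(S,X))$.

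\subsubsection{Proof of Theorem~\ref{thm:main}.}

The set of tickets is consistent at all times, so Lemma~\ref{lem:super} provides the outcome $W$. Since $f_\T$ never decreases, the inequalities $|W\cap Y|\ge f_\T(Y)$ also hold for every intermediate set $\T$.

Let $(S,X,\ell)$ be unobstructed, and consider the moment at which Phase~1 finishes level $\ell$. If the claim is not pending, then $|W\cap P_i(X)|\ge f_\T(P_i(X))\ge\ell$ for some $i\in S$. If it is pending, then it is not admissible, and Lemma~\ref{lem:refuse} gives $X\subseteq W$. This proves Extended Proportionality.

Now let $(S,X)$ deserve $\ell$ candidates in $W$, and put $Q=W\cap\periph(S,X)$. Taking $T=\emptyset$ in Definition~\ref{def:prop} shows that $\ell\le|X|$. So $(S,X,\ell)$ is a claim, and we are done if $X\subseteq W$. Otherwise, consider the moment at which Phase~2 finishes with this claim. If it is not pending, then $|Q|\ge\ell$. If it is pending, take the set $T$ from Lemma~\ref{lem:refuse}. Since the coalition is deserving, there is $X'\subseteq X$ with $|X'|\ge\ell$ and $T\cup X'\in\F$. The sets $T$ and $X'$ are disjoint, and both lie in $\spn(T\cup Q)$. Hence
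\[
|T|+\ell\ \le\ |T\cup X'|\ \le\ r(T\cup Q)=|T|+|Q|,
\]
and $|Q|\ge\ell$. This proves Proportionality.

\subsubsection{Proof of Theorem~\ref{thm:rank}.}

Run Phase~1, and replace Phase~2 by the following analogue of the Expanding Approvals Rule~\cite{al20}. Go through $t=1,\dots,m$. Call a triple $(S,\{c\},\ell)$ pending if
\[
|S|>\frac{\ell n}{k+1},\qquad c\in\bigcap_{i\in S}\Top_i(t),\qquad f_\T\Bigl(\bigcup_{i\in S}\Top_i(t)\Bigr)<\ell .
\]
Here $S$ need not support $\{c\}$. As long as some pending triple is admissible, issue a ticket for it, with label $\{c\}$ and price $|S|/\ell$. Select $W$ by Lemma~\ref{lem:super}. Extended Proportionality follows as before, since its proof concerns only Phase~1.

We claim that every antichain consisting of issued tickets and one pending triple has size at most $k$. Its lowest price $q$ exceeds $n/(k+1)$, so it suffices to pay $q$ for each of its tickets. Tickets from Phase~1 are paid for as in Lemma~\ref{lem:budget}.

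Consider a new ticket $(S,\{c\},\ell)$ from round $t$. Suppose that $i\in S$ has contributed to an earlier ticket of the antichain with label $X'$. We show that $X'\subseteq\Top_i(t)$. This is clear if the earlier ticket comes from a round $t'\le t$. If it comes from Phase~1, the antichain property gives $X'=\{c\}$ or $c\notin X'$. As $i$ supports $X'$, in both cases she weakly prefers each member of $X'$ to $c$, and again $X'\subseteq\Top_i(t)$. Thus $S$ has contributed to at most $\ell-1$ earlier tickets and has at least $q$ left. This proves the claim.

Suppose that a triple $(S,\{c\},\ell)$ is still pending at the end of round $t$. Then it is not admissible. So it forms an antichain with some $\A\subseteq\T$, and the union $U\ni c$ of the labels satisfies $r(U)\le|\A|$. By the claim, $|\A|<k$. Since $r(U)=\min(|U|,k)$, we get $|U|\le|\A|\le|W\cap U|$, and so $c\in W$. Therefore no triple with $c\notin W$ is pending at the end of its round, which gives rank-PJR+.

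\subsubsection{Proof of Theorem~\ref{thm:fpt}.}

If $P_i(X)=C$ for some $i\in S$, then every committee meets the requirement for an unobstructed claim $(S,X,\ell)$, because $\ell\le k$. We run Phase~1 on the remaining claims only. Lemmas~\ref{lem:budget} and~\ref{lem:refuse} are unaffected by this restriction.

Each remaining label consists of some top classes of a voter and a nonempty subset of her next class, which is not her last one. So there are at most $nm2^w$ labels. For a given label $X$ and level $\ell$, it suffices to test the group of all voters who support $X$ and have $P_i(X)\ne C$ and $f_\T(P_i(X))<\ell$. Indeed, enlarging the group keeps a claim unobstructed, and admissibility depends only on the label.

Tickets whose labels have equal size form an antichain, so at most $mk$ tickets are issued. Each value $f_\T(Y)$ is the width of a partial order and can be computed by bipartite matching~\cite{fulkerson}. Admissibility is tested by minimizing the submodular function $r-f_{\T+\sigma}$, which takes polynomial time~\cite{gls}.

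To select the committee, start with $W=C$. Delete candidates for as long as the submodular function $g_W(Y)=|W\cap Y|-f_\T(Y)$ stays nonnegative. At the end, every member of $W$ lies in a set on which $g_W$ vanishes. By submodularity, $g_W$ also vanishes on the union $Y^*$ of these sets. Hence $|W|=f_\T(Y^*)\le k$, and we fill the remaining seats arbitrarily.

\subsubsection{Proof of Theorem~\ref{thm:pjr}.}

The voters are a set $V$ of five voters and a set $M$ of twelve voters. A \emph{pair} is a two-element subset of $V$. For each pair $e$ we introduce the following candidates, all said to have \emph{type} $e$:
\begin{itemize}[noitemsep]
\item one candidate $a_e$, approved exactly by the two voters in $e$;
\item a set $B_e$ of nine candidates, approved exactly by the fourteen voters in $M\cup e$.
\end{itemize}
We add ten dummy candidates whom nobody approves. A set $W$ is feasible if $|W|\le10$ and the set $W^\circ$ of its non-dummy members satisfies at least one of two conditions:
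\begin{enumerate}[label=(F\arabic*),noitemsep,leftmargin=3em]
\item $W^\circ\subseteq B_e\cup\{y\}$ for some pair $e$ and some candidate $y$ whose type intersects $e$;
\item $|W^\circ|\le8$, and some pair $e$ intersects the type of every member of $W^\circ$.
\end{enumerate}
This family is closed under taking subsets. Any feasible set can be filled up with dummies, so all maximal feasible sets have size $10$. Let $W$ be feasible.

Suppose that (F1) holds, and let $e'$ be the type of $y$. Choose $v\in e\cap e'$. Since $|e\cup e'|\le3$, some pair $S$ is disjoint from $e\cup e'$. The two voters in $S$ approve no member of $W$. We show that they deserve one candidate. Let $T\subseteq W$ with $|T|\le(17-2)/2$, that is, $|T|\le7$. For any $v'\in S$, the pair $\{v,v'\}$ intersects $e$, $e'$, and $S$. Hence $T\cup\{a_S\}$ is feasible by (F2). So $W$ violates PJR.

Suppose that (F2) holds with the pair $e$, and let $S=M\cup e$. We show that $S$ deserves nine candidates. Let $T\subseteq W$ with $|T|\le 9\cdot(17-14)/14$, that is, $|T|\le1$. Then $T$ is empty, or consists of a dummy, or consists of a candidate whose type intersects $e$. In each case $T\cup B_e$ is feasible by (F1). But $W$ contains at most eight candidates whom anybody approves. So $W$ violates PJR.

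\subsubsection{Proof of Theorem~\ref{thm:iff}.}

For matroids, apply Theorem~\ref{thm:main} or the result of~\cite{kps}. Otherwise, take $I,J\in\F$ with $|I|<|J|$ such that no member of $J\setminus I$ can be added to $I$. Note that $I\neq\emptyset$. Let a single voter strictly rank $I$ first, then $J\setminus I$, and then the remaining candidates.

For $S=N$, only $T=\emptyset$ is relevant in Definition~\ref{def:prop}. Thus $(N,I)$ deserves $|I|$ candidates and $(N,I\cup J)$ deserves $|J|$ candidates, in every outcome. An outcome satisfying Proportionality must then contain $I$ and a member of $J\setminus I$. No such outcome is feasible.

\subsubsection{Proof of Theorem~\ref{thm:two}.}

Call a claim $\sigma=(S,X,\ell)$ \emph{secure} if, for every $T\in\F$ with $|T|<h(\sigma)$ and $|T\cap X|<\ell$, some $c\in X\setminus T$ satisfies $T\cup\{c\}\in\F$. We construct an outcome $W$ in which every secure claim has a member $i$ with $|W\cap P_i(X)|\ge\ell$. We then derive (a) and (b).

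\medskip
\noindent\emph{Choosing the claims.}
Go through the secure claims in order of non-increasing level. Discard $(S,X,\ell)$ if there is a previously kept claim $(S',X',\ell')$ and a voter $i\in S\cap S'$ with $X'\subseteq P_i(X)$. Otherwise keep it. By Lemma~\ref{lem:nested}, two kept claims that share a voter have strictly nested labels.

It suffices to achieve $|W\cap X|\ge\ell$ for every kept claim. Indeed, a discarded claim then has $|W\cap P_i(X)|\ge|W\cap X'|\ge\ell'\ge\ell$.

\medskip
\noindent\emph{Choosing the winners.}
We apply the refinement procedure of~\cite{scr} to the kept claims, starting from $W=\emptyset$. A kept claim $(S,X,\ell)$ is \emph{open} if $|W\cap X|<\ell$ and some $c\in X\setminus W$ can be feasibly added to $W$. Its \emph{priority} is $|S|/(|W\cap X|+1)$. A claim that is open at some step was also open at all earlier steps, with at least the same priority.

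While there is an open claim, we perform the following step. Start at an open claim of highest priority. As long as some open claim has a label properly contained in the current label, move to one of highest priority among these. Then add to $W$ a new candidate from the final label that keeps $W$ feasible.

Suppose that a kept claim $\sigma=(S,X,\ell)$ ends with $|W\cap X|<\ell$. Put $q=p(\sigma)$ and $h=h(\sigma)$. Since $\sigma$ is secure, it is open with priority at least $q$ in each of the steps $1,\dots,h$. In each of these steps, call the last visited claim of priority at least $q$ the \emph{payer}. We need the following fact.

\begin{quote}
If a claim is open with priority at least $q$ in one of these steps and shares a voter with the payer, then the candidate added in that step belongs to its label.
\end{quote}

To see this, let $X'$ be its label and $X^*$ the label of the payer. If $X'\subsetneq X^*$, the procedure would have moved on from the payer to another claim of priority at least $q$. So $X^*\subseteq X'$, and the added candidate lies in $X^*$.

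Give each voter one unit of money, and let the coalition of the payer pay $q$ in each of the $h$ steps. This is possible. By the fact, the coalition $S^*$ of the current payer has so far contributed only to winners in $X^*$. For the current set $W$, it therefore has at least $|S^*|-q|W\cap X^*|\ge q$ left.

By the fact again, members of $S$ contribute only to winners in $X$, and there are at most $\ell-1$ of these. Hence $n-|S|\ge q(h-\ell+1)$. As $|S|=q\ell$, this gives $n\ge q(h+1)$, contradicting $h=\lfloor n/q\rfloor$.

\medskip
\noindent\emph{Part (a).}
We show that a $2$-entitled claim is secure. Let $T\in\F$ with $|T|<h(\sigma)$ and $|T\cap X|<\ell$. Both $|T|$ and $\ell$ are at most $\ell n/|S|$. So there is $X'\subseteq X$ with $|X'|\ge\ell$ and $T\cup X'\in\F$. The set $X'\setminus T$ is nonempty, and any of its members can be added to $T$.

\medskip
\noindent\emph{Part (b).}
We show that, in a matroid, a $1$-entitled claim is secure. Otherwise there is $T\in\F$ with $|T|<h=h(\sigma)$, $|T\cap X|<\ell$, and $X\subseteq\spn(T)$. Note that $h\ge\ell$, and choose $T_0\subseteq T\setminus X$ of size $\min(|T\setminus X|,h-\ell)$. By entitlement, there is $X'\subseteq X$ with $|X'|\ge\ell$ and $T_0\cup X'\in\F$. This set lies in $\spn(T)$, so $|T_0|+\ell\le|T|$. If $|T_0|=h-\ell$, this contradicts $|T|<h$. If $T_0=T\setminus X$, it contradicts $|T\cap X|<\ell$.

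\medskip
\noindent\emph{Part (c).}
Fix an integer $L>2/(2-\gamma)$. Let $C$ be the disjoint union of sets $X_1,\dots,X_L$ with $|X_j|=j$. A single voter strictly ranks $X_1$ first, then $X_2$, and so on. Put $Y_j=X_1\cup\dots\cup X_j$ and $Y_0=\emptyset$. Let
\[
\F=\{W\subseteq C : |W\setminus X_j|\le(\gamma-1)j \text{ for some } j\in\{1,\dots,L\}\}.
\]
Each claim $(N,Y_j,j)$ is $\gamma$-entitled, because $T\cup X_j\in\F$ whenever $|T|\le(\gamma-1)j$. So an outcome $W$ satisfying the axiom has $|W\cap Y_j|\ge j$ for all $j$.

Let $j$ witness that $W$ is feasible. Then $L\le|W|\le\gamma j$, so $j>L/2$. Also
\[
j-1\ \le\ |W\cap Y_{j-1}|\ \le\ |W\setminus X_j|\ \le\ (\gamma-1)j,
\]
so $j\le1/(2-\gamma)<L/2$. This is a contradiction.

\end{document}
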